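\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}

\title{Stability of Specht modules and Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Consider the Hecke algebra $H_n(q)$ of the symmetric group over an arbitrary
field $K$, and its Specht modules $S^\la$, as defined in [DJ]. When $H_n(q)$ is
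not semisimple, few statements about the submodules of $S^\la$, or about the
simple modules $D^\mu$, are known to hold for all diagrams and all fields.
Goodman and Wenzl [GW] approached these modules, in characteristic 0, with two
tools. One is the decomposition of $S^\la$ along paths. The other is a second
copy of the representation theory which sits at the critical diagrams, and
which they related to Lusztig's Frobenius homomorphism. We use versions of the
same tools to show that Specht modules, and the Weyl modules of simple
algebraic groups, satisfy a numerical stability condition which does not depend
on the field.

Let $n\ge2$ and $q\ne-1$. For an $H_n(q)$-module $W\neq0$, put
$$\tau(W)=\dim\ker(T_1-q)-\dim\ker(T_1+1),\qquad
s(W)=\binom n2\frac{\tau(W)}{\dim W}.$$
For the symmetric group in odd characteristic, $\tau(W)$ is the value of the
Brauer character at a transposition. Let $\ct(\la)=\sum_{(i,j)\in\la}(j-i)$.
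A classical formula of Frobenius gives $s(S^\la)=\ct(\la)$.

\begin{thmA}
Let $K$ be any field and let $q\in K^\times$, $q\ne-1$. Every nonzero proper
submodule $W$ of $S^\la$ satisfies $s(W)>\ct(\la)$.
\end{thmA}

Now let $G$ be a simple, simply connected algebraic group of rank $r$ over an
algebraically closed field of characteristic $p>0$. Let $X$ be its weight
lattice, with a positive definite invariant form, and put
$c(\mu)=(\mu,\mu+2\rho)$. For a character $f=\sum f_\mu e^\mu$, define
$$Cf=\sum_\mu\Big(c(\mu)f_\mu+2\sum_{\alpha>0}\sum_{j\ge1}
(\mu+j\alpha,\alpha)f_{\mu+j\alpha}\Big)e^\mu .$$
The dual Weyl module $\nabla_G(\la)$ has the Weyl character $\chi_\la$, and
Freudenthal's formula [Hu, 22.3] is the equation $C\chi_\la=c(\la)\chi_\la$.
It fails for the simple module $L_G(\la)\subseteq\nabla_G(\la)$ whenever this
inclusion is proper. We show that it always fails in the same direction. Regard
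$e^\mu$ as the function $x\mapsto\exp(\mu,x)$ on $X\otimes\R$.

\begin{thmB}
Every nonzero proper submodule $N$ of $\nabla_G(\la)$ satisfies
$$(C\ch N)(x)>c(\la)\,(\ch N)(x)\qquad\text{for all }x\in X\otimes\R .$$
In particular, for $x=0$,
$$s(N):=\frac{\dim G}{r\dim N}\sum_\mu(\mu,\mu)\dim N_\mu\ >\ c(\la)
=s(\nabla_G(\la)).$$
\end{thmB}

There is no restriction on $p$, on the type of $G$, or on $\la$. In both
settings we call a module {\em stable} if all its nonzero proper submodules have
a larger value of $s$, and {\em semistable} if none has a smaller value. (The
usual slope is $-s$.) The theorems have the following consequences.

(a) They characterize the modules intrinsically. The Specht lattice is the only
lattice with semistable reduction, up to a scalar, and $\nabla_G(\la)$ is the
only semistable module with character $\chi_\la$. Good filtrations are detected
by a single numerical equality (Theorem \ref{defectG}).

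(b) They give estimates for every simple module, namely $s(D^\mu)\le\ct(\mu)$
and $s(L_G(\la))\ge c(\la)$, with equality exactly when the Specht or Weyl
module is simple. They also restrict the socle of a Weyl module
(Corollary \ref{corB}).

These results are inequalities; they do not determine the dimensions of the
simple modules, or the decomposition numbers. In characteristic 0 those are
given by the algorithms of [LLT], [Ar] and [So], and in characteristic $p$ by
the $p$-canonical basis [RW]. None of this is used here. The notion of stability
for modules is due to King [Ki], and the uniqueness of a stable reduction is
modelled on Langton [La]. The closest earlier work known to us is that of
Cipriani and Woolf [CW], who characterize highest weight categories with
finitely many simple objects by the existence of a suitable stability
condition. The point of Theorems A and B is that one explicit, classical
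invariant works for all weights and all characteristics.

Theorem A is proved in Sections 1 and 2, by an induction along paths which
reduces it to paths of length two. For Theorem B we make the same reduction, but
for a quantum group at a root of unity of large order $l$, over a field of
characteristic $p$. There the error in the length two inequality is divisible by
$l$ and bounded below independently of $l$, so it cannot be negative. The result
then descends to $G$ at the critical weights. This takes up Sections 3 to 5,
which do not depend on Sections 1 and 2.

\setcounter{section}{-1}
\section{Filtered spaces}

We collect two facts from linear algebra. All vector spaces and modules in this
paper are finite dimensional.

\subsection{Degrees}
A filtration $F$ of a vector space $E$ is an increasing family of subspaces
$F_a$, $a\in\Z$, with $F_a=0$ for $a\ll0$ and $F_a=E$ for $a\gg0$. For a
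subspace $W$, regard $\gr_aW=(W\cap F_a)/(W\cap F_{a-1})$ as a subspace of
$\gr_aE$. The {\em degree} of $W$ is
\begin{equation}\label{degree}
d_F(W)=\sum_a a\dim\gr_aW=A\dim W-\sum_{a<A}\dim(W\cap F_a)\qquad(A\gg0).
\end{equation}

\subsection{Two filtrations}
Let $F'$ be a second filtration of $E$, with graded pieces $\gr'_b$.

\begin{lemma}\label{degen}
Suppose that each $\gr'_bE$ has a filtration, also denoted $F$, whose $a$-th
term contains $\gr'_b(F_a)$. Then
$$d_F(W)\ge\sum_b d_F(\gr'_bW).$$
If equality holds, then $\dim\gr_aW=\sum_b\dim\gr_a(\gr'_bW)$ for every $a$.
\end{lemma}

\begin{proof}
We have $\dim(W\cap F_a)=\sum_b\dim\gr'_b(W\cap F_a)\le
\sum_b\dim(\gr'_bW\cap F_a)$ for each $a$. Both claims follow from
\eqref{degree}.
\end{proof}

\begin{lemma}\label{transverse}
If $F_a\cap F'_b=0$ whenever $a+b<k$, then $d_F(W)+d_{F'}(W)\ge k\dim W$.
\end{lemma}

\begin{proof}
Choose a basis of $W$ adapted to both induced filtrations. The two degrees of
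each basis vector add up to at least $k$.
\end{proof}

\section{Hecke algebras}

\subsection{The invariant $\tau$}
The algebra $H_n=H_n(q)$ has generators $T_1,\dots,T_{n-1}$, subject to the
braid relations and $(T_i-q)(T_i+1)=0$. We use right modules, and assume
$q\ne-1$ in Sections 1 and 2. The $T_i$ are then diagonalizable, and they are
conjugate to each other. Hence $\tau$ is additive in short exact sequences, and
any $T_i$ may replace $T_1$ in its definition.

\subsection{The Murphy basis}
For a standard tableau $t$, let $t(i)$ be the diagram occupied by $1,\dots,i$.
Write $v\trianglerighteq t$ if $v(i)$ dominates $t(i)$ for all $i$. If a diagram
$\nu$ strictly dominates $\kappa$, then $\ct(\nu)>\ct(\kappa)$.

Let $S_\la$ be Murphy's cell module. It is the dual of $S^\la$ with respect to
the antiautomorphism fixing the $T_i$. It has a basis $m_t$, indexed by the
standard tableaux of shape $\la$, with the following properties; see [Mu],
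[Ma, Chapter 3 and Proposition 6.1] and [GKT].

\smallskip
(M1) If $i$ and $i+1$ are in the same row of $t$, then $m_tT_i=qm_t$. If they
are in the same column, then $m_t(T_i+1)$ is a combination of the $m_v$ with
$v\triangleright t$. If they are in different columns and $i+1$ is in a lower row
than $i$, then $m_tT_i=m_{ts_i}$, where $ts_i$ is $t$ with $i$ and $i+1$
interchanged.

(M2) For each $k$, the $m_t$ with $n$ in row $k$ or lower span an
$H_{n-1}$-submodule. Deleting the box containing $n$ identifies the nonzero
successive quotients, with their bases, with the modules $S_\nu$, where $\nu$
runs over the diagrams obtained by removing a box from $\la$.
\smallskip

By (M1), $T_1$ is triangular in this basis. So $\tau(S_\la)$ is independent of
$K$ and $q$, and equals the ordinary character at a transposition. This gives
$s(S_\la)=s(S^\la)=\ct(\la)$.

\subsection{Path filtrations}
Individual path idempotents need not survive specialization, but the following
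filtrations do. For $1\le i\le n$ put
$$F^i_a=\operatorname{span}\{m_t:\ -\ct(t(i))\le a\},$$
and let $d_i$ be the corresponding degree. For a submodule $W$ of $S_\la$,
define
$$u_i(W)=-d_i(W)-\binom i2\tau(W).$$
Thus $u_1(W)=0$ and $u_n(W)=\ct(\la)\dim W-\binom n2\tau(W)$.

\section{Stability of Specht modules}

\subsection{The last two steps}
Let $n\ge3$ and $T=T_{n-1}$. By (M1), $T$ preserves $F^{n-2}$. On the associated
graded space it is block diagonal, with three kinds of blocks $B$:

\smallskip
(i) a line $Km_t$, where $n-1$ and $n$ are in the same row, and $T=q$;

(ii) a line $Km_t$, where they are in the same column, and $T=-1$;

(iii) a plane with basis $m_t$ and $m_{t'}=m_tT$, where $t'=ts_{n-1}$ and $n$ is
lower than $n-1$ in $t$.
\smallskip

\noindent To see (ii), fix $\kappa$ such that $\la\setminus\kappa$ is a vertical
domino. In the graded space, $T+1$ acts nilpotently on the span of the $m_t$
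with $t(n-2)=\kappa$. Being diagonalizable, it acts as 0.

Refine $F^{n-2}$ to a $T$-stable filtration, by spans of basis vectors, whose
quotients are these blocks. A submodule $W\subseteq S_\la$ then has a $T$-stable
graded piece $W_B$ in each block $B$.

\begin{lemma}\label{localH}
We have $u_n(W)-2u_{n-1}(W)+u_{n-2}(W)\ge0$. If equality holds, then each $W_B$
is $0$ or $B$, and $d_{n-1}(W)=\sum_Bd_{n-1}(W_B)$.
\end{lemma}

\begin{proof}
The left side is $\epsilon(W)$, where $\epsilon=2d_{n-1}-d_n-d_{n-2}-\tau$.
The quantities $d_n$, $d_{n-2}$ and $\tau$ are additive over the $W_B$, while
$d_{n-1}(W)\ge\sum d_{n-1}(W_B)$ by Lemma \ref{degen}. It is therefore enough to
show that $\epsilon(W_B)\ge0$, with equality only for $W_B=0$ or $B$.

On the line $Km_t$, the value of $2d_{n-1}-d_n-d_{n-2}$ is the content of the
box of $n$ minus the content of the box of $n-1$. This is $1$ in case (i) and
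$-1$ in case (ii), and in case (iii) it takes opposite values on $m_t$ and
$m_{t'}$. Hence $\epsilon(B)=0$ in all cases.

There remains the case of a line $W_B$ in a plane $B$. It is not $Km_t$, since
$m_t$ is not an eigenvector of $T$. As $m_t$ has smaller $F^{n-1}$-degree than
$m_{t'}$, the line has the same degree as $m_{t'}$. In $t'$ the box of $n$ is
strictly above and strictly to the right of the box of $n-1$, so their contents
differ by at least 2. Since $\tau(W_B)=\pm1$, we get $\epsilon(W_B)\ge1$.
\end{proof}

\subsection{Induction along the path}

\begin{proposition}\label{mainH}
Let $W$ be a submodule of $S_\la$, where $|\la|=n\ge2$.
\begin{enumerate}
\item $(n-1)u_{n-1}(W)\le(n-2)u_n(W)$.
\item $u_n(W)\ge0$, with equality only if $W=0$ or $W=S_\la$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $n=2$ we have $u_1=u_2=0$ and $\dim S_\la=1$. Let $n\ge3$. The filtration
$F^{n-1}$ is the one in (M2), so the graded pieces of $W$ are
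$H_{n-1}$-submodules $W_\nu\subseteq S_\nu$. Computing $\tau$ with $T_1$, and
using Lemma \ref{degen}, we find
$$u_{n-1}(W)=\sum_\nu u_{n-1}(W_\nu),\qquad
u_{n-2}(W)\le\sum_\nu u_{n-2}(W_\nu).$$
The induction hypothesis now gives
\begin{equation}\label{indH}
u_{n-1}(W)\ge0,\qquad (n-2)u_{n-2}(W)\le(n-3)u_{n-1}(W).
\end{equation}
Together with Lemma \ref{localH}, this yields
$$(n-2)u_n(W)\ge2(n-2)u_{n-1}(W)-(n-2)u_{n-2}(W)\ge(n-1)u_{n-1}(W)\ge0 .$$

Suppose that $u_n(W)=0$. Then $u_{n-1}(W)=0$, so by induction each $W_\nu$ is
$0$ or $S_\nu$. Let $I$ be the set of $\nu$ with $W_\nu=S_\nu$. By \eqref{indH}
we have $u_{n-2}(W)\le0$, so equality holds in Lemma \ref{localH}. Hence
$\bigoplus W_B$ is spanned by a set of basis vectors which is a union of blocks.
By the last statement of Lemma \ref{degen}, this set contains exactly
$\dim W_\nu$ vectors $m_t$ with $t(n-1)=\nu$. So it consists of all $m_t$ with
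$t(n-1)\in I$. Any two removable boxes of $\la$ contain $n-1$ and $n$ in some
standard tableau, and thus belong to a common block of type (iii). It follows
that $I$ is empty or contains every $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $0\ne W\subsetneq S^\la$. The dual of $S^\la/W$ is a nonzero proper
submodule of $S_\la$, so $s(S^\la/W)<\ct(\la)$ by Proposition \ref{mainH}.
Since $\ct(\la)=s(S^\la)$ is a weighted mean of $s(W)$ and $s(S^\la/W)$, we get
$s(W)>\ct(\la)$.
\end{proof}

\subsection{Consequences}
Label the simple modules as in [DJ], so that $D^\mu$ is the head of $S^\mu$.
Let $D^{m(\mu)}$ be the twist of $D^\mu$ by the automorphism
$T_i\mapsto q-1-T_i$; thus $m$ is the Mullineux involution.

\begin{corollary}\label{corA}
\leavevmode
\begin{enumerate}
\item $-\ct(m(\mu))\le s(D^\mu)\le\ct(\mu)$. The upper bound is attained if and
only if $D^\mu=S^\mu$.
\item Let $\mathcal O$ be a discrete valuation ring with residue field $K$ and
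uniformizer $\pi$, and lift $q$ to $\mathcal O$. Let $\Lambda$ be a full
invariant lattice in $S^\la_{\mathcal O}[\pi^{-1}]$. If $\Lambda/\pi\Lambda$ is
semistable, then $\Lambda=\pi^kS^\la_{\mathcal O}$ for some $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
A nonzero proper quotient of $S^\mu$ has $s<\ct(\mu)$, and the twist changes the
sign of $s$. This proves (a).

For (b), note that $T_1$ is diagonalizable over $\mathcal O$, so
$s(\Lambda/\pi\Lambda)=\ct(\la)$. Rescale $\Lambda$ so that $S^\la_{\mathcal O}$
lies in $\Lambda$ but not in $\pi\Lambda$. The image of the nonzero map
$S^\la\to\Lambda/\pi\Lambda$ has $s\ge\ct(\la)$, by semistability, so it is not
a proper quotient of $S^\la$. The map is therefore bijective, and
$\Lambda=S^\la_{\mathcal O}$ by Nakayama's lemma.
\end{proof}

\section{Quantum groups at a root of unity of large order}

From now on $K$ is algebraically closed of characteristic $p>0$. Theorem B is
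unaffected by rescaling the form. We take $(\alpha,\alpha)=2e$ for short roots,
where $e$ is the index of the root lattice in $X$; the form is then integer
valued on $X$.

\subsection{Known results}\label{known}
Let $l\ne p$ be a prime larger than $3$, $e$ and the Coxeter number. Let
$\zeta\in K$ have order $l$, and let $U$ be Lusztig's quantum group over $K$ for
the root system of $G$, with parameter $\zeta^{\pm e}$; the sign is chosen so
that (Q2) below holds. ``Module'' means integrable $U$-module of type 1. Write
$L(\nu)$, $\Delta(\nu)$ and $\nabla(\nu)$ for the simple, Weyl and dual Weyl
modules. A module is {\em good} if it has a filtration by modules $\nabla(\nu)$.
We use the following facts.

\smallskip
(Q1) $\Delta(\nu)$ and $\nabla(\nu)$ have character $\chi_\nu$, and are the
standard and costandard objects of a highest weight category. Tensor products
and direct summands of good modules are good. If $\sigma+\mu$ is dominant for
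every weight $\mu$ of $N$, then $N\otimes\nabla(\sigma)$ is good. A tilting
module with highest weight $\sigma$ has the indecomposable tilting module of
highest weight $\sigma$ as a summand. See [APW], [AW], [Lu, Chapter 27], [Pa]
and [AST].

(Q2) There are a braiding $R$ and a twist $\theta$, with
$\theta_{M\otimes N}=R_{N,M}R_{M,N}(\theta_M\otimes\theta_N)$, and $\theta$ acts
on $\nabla(\nu)$ by $\zeta^{c(\nu)}$. The braiding is the product of the flip,
an operator which is scalar on tensor products of weight spaces, and the
quasi-$R$-matrix, whose two tensor factors lie in $U^+$ and $U^-$ in some order.
See [Lu, Chapter 32] and [Sa].

(Q3) The Frobenius homomorphism turns a $G$-module $N$ into a module $N^{[1]}$,
multiplying weights by $l$. Put $l\cdot\nu=l\nu+(l-1)\rho$ and
$St=\nabla(l\cdot0)$. Then
$$St\otimes L_G(\nu)^{[1]}\cong L(l\cdot\nu),\qquad
St\otimes\nabla_G(\nu)^{[1]}\cong\nabla(l\cdot\nu).$$
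See [AW], [A2] and, for a discussion, [A1].
\smallskip

The first isomorphism in (Q3) is Steinberg's tensor product theorem, and it
implies the second. Indeed, $St$ is simple for the small quantum group, so
$N\mapsto St\otimes N^{[1]}$ is fully faithful. Hence
$St\otimes\nabla_G(\nu)^{[1]}$ has simple socle $L(l\cdot\nu)$, and it has
character $\chi_{l\cdot\nu}$.

\subsection{The defect of a module}\label{defect}
If $\kappa<\nu$ are dominant, then $c(\kappa)<c(\nu)$. Also $c(\mu)\le c(\nu)$
for every weight $\mu$ of $\nabla(\nu)$ [Hu, 13.4]. For a module $N$, let $O_aN$
be the largest submodule whose composition factors $L(\nu)$ all have
$c(\nu)\le a$. This filtration is functorial, and $O_aN=N\cap O_aM$ if
$N\subseteq M$. For modules, $\gr_a$ always refers to it. Define
$$\bd(N)=\sum_a a\ch\gr_aN,\qquad D(N)=C\ch N-\bd(N).$$
We call $D(N)$ the {\em defect} of $N$. Clearly $D(N)=\sum_aD(\gr_aN)$. If $N$ has
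a filtration by submodules with quotients $N_i$, then Lemma \ref{degen}, applied
to each weight space, shows that coefficientwise
\begin{equation}\label{subadd}
D(N)\le\sum_i D(N_i).
\end{equation}

Distinct dominant weights with the same value of $c$ are incomparable. Hence, by
(Q1), for a good module $M$ all $O_aM$ are good, and there is an isomorphism,
natural in $M$,
\begin{equation}\label{grgood}
\gr_aM\cong\bigoplus_{c(\nu)=a}\nabla(\nu)\otimes\Hom(\Delta(\nu),M).
\end{equation}
In particular, good modules have defect 0.

Call $N$ {\em pure of degree $a$} if $O_aN=N$ and $O_{a-1}N=0$. Every $\gr_aN$
is pure, and so is every submodule of $\nabla(\la)$. If $N$ is pure of degree
$a$, its socle consists of modules $L(\nu)$ with $c(\nu)=a$, and such $\nu$ are
maximal among the weights of $N$. So there is an embedding
\begin{equation}\label{hull}
N\hookrightarrow\bigoplus_{c(\nu)=a}\nabla(\nu)\otimes N_\nu ,
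\end{equation}
the sum being over dominant $\nu$. Everything in this subsection applies equally
to $G$-modules.

\subsection{The choice of $l$}\label{choice}
Let $V=\bigoplus_i\nabla(\omega_i)$, the sum over the fundamental weights, and
let $\chi=\ch V$. Let $B_1$ be the maximum of $(\beta,\beta)$ over the weights
$\beta$ of $V\otimes V$. Let $B_2$ be the maximum of
$|c(\eta)-c(\omega_i)-c(\omega_k)|$ over all $i,k$ and all dominant weights $\eta$
of $V\otimes V$. These numbers depend only on the root system. We fix $l$ so
large that
\begin{equation}\label{large}
l>(\dim V)^2(B_1+B_2),
\end{equation}
and that $l>c(\eta)$ for every dominant weight $\eta$ of $V$ or $V\otimes V$.

The twist then shows that $\nabla(\eta)$ is simple for these $\eta$, and that the
filtration $O_a$ of $V\otimes V$ splits. So $V$ is tilting and $V\otimes V$ is
semisimple. Write $V\otimes V=\bigoplus_jZ_j$, where $Z_j$ is the sum of the
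$\nabla(\eta)$-isotypic parts of the $\nabla(\omega_i)\otimes\nabla(\omega_k)$
for which $c(\eta)-c(\omega_i)-c(\omega_k)=j$. Then $R_{V,V}^2$ acts on $Z_j$ by
$\zeta^j$, and
\begin{equation}\label{gamma}
\gamma:=\sum_jj\ch Z_j=C(\chi^2)-2\chi\,C\chi .
\end{equation}

\section{An estimate for path spaces}

\subsection{Path spaces}
Let $M$ be a pure good module, and $\kappa$ a dominant weight. Put
$$E_m(M,\kappa)=\Hom(\Delta(\kappa),M\otimes V^{\otimes m}).$$
For $0\le i\le m$ this space has the filtration
$$F^i_a=\Hom\big(\Delta(\kappa),\,O_a(M\otimes V^{\otimes i})\otimes
V^{\otimes(m-i)}\big),$$
whose degree we denote by $d_i$. The filtrations $F^0$ and $F^m$ have a single
jump, at the degree of $M$ and at $c(\kappa)$ respectively. Let $\theta_i$ be the
operator induced by the twist of $M\otimes V^{\otimes i}$. It acts on the $a$-th
graded piece of $F^i$ by $\zeta^a$.

Call a subspace $W\subseteq E_m(M,\kappa)$ {\em admissible} if it is stable under
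$\End(V^{\otimes m})$ and all $\theta_i$. For $m\ge2$, the projections onto the
$Z_j$ in two adjacent factors $V$ give a decomposition $W=\bigoplus_jW(j)$. Put
$$\tau(W)=\sum_jj\dim W(j).$$
This does not depend on the pair of adjacent factors, because the projections for
different pairs are conjugate by the braiding.

\subsection{Paths of length two}

\begin{lemma}\label{two}
If $W\subseteq E_2(\nabla(\la),\nu)$ is admissible, then
$$\epsilon:=2d_1(W)-(c(\la)+c(\nu))\dim W+\tau(W)\ \ge\ 0.$$
\end{lemma}

\begin{proof}
Write $R$ for the operator induced by $R_{V,V}$. By (Q2) and the hexagon axiom,
$\theta_2\theta_0=R\theta_1R\theta_1$. Taking determinants on $W$ gives
$$\zeta^{(c(\la)+c(\nu))\dim W}=\det(R^2)\det(\theta_1)^2
=\zeta^{\tau(W)+2d_1(W)}.$$
Thus $l$ divides $\epsilon$. By \eqref{large}, it remains to prove
$\epsilon\ge-(\dim V)^2(B_1+B_2)$.

Let $v_\nu$ be the highest weight generator of $\Delta(\nu)$, and let
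$\pi:\nabla(\la)\to K$ be the projection onto the highest weight space. Define
$$\iota:E_2(\nabla(\la),\nu)\to(V\otimes V)_{\nu-\la},\qquad
\iota(f)=(\pi\otimes1\otimes1)f(v_\nu).$$
This map commutes with $R$, and it is injective. Indeed, let $f\ne0$, and
decompose the $U^+$-invariant vector $f(v_\nu)$ according to the weight of its
first tensor factor. The component of a maximal such weight has its first factor
in $\nabla(\la)^{U^+}=\nabla(\la)_\la$, so $\iota(f)\ne0$. In particular
$\dim W\le(\dim V)^2$, and we may assume that $\nu-\la$ is a weight of
$V\otimes V$.

Let $V_{[a]}$ be the sum of the weight spaces $V_\beta$ with
$c(\la)+2(\la+\rho,\beta)\le a$. It is stable under $U^-$. Every weight $\mu$ of
$O_a(\nabla(\la)\otimes V)$ has $c(\mu)\le a$, and
$c(\la+\beta)\ge c(\la)+2(\la+\rho,\beta)$. Therefore
$$\iota(F^1_a)\subseteq V_{[a]}\otimes V .$$
By the form of the braiding in (Q2), one of $R$ and $R^{-1}$, say $R'$, maps
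$V_{[b]}\otimes V$ onto $V\otimes V_{[b]}$ for every $b$. So if
$F^1_a\cap R'F^1_b\ne0$, then $\nu-\la$ is a weight of $V_{[a]}\otimes V_{[b]}$,
and
$$a+b\ge2c(\la)+2(\la+\rho,\nu-\la)=c(\la)+c(\nu)-(\nu-\la,\nu-\la).$$
Since $R'W=W$, the filtrations $F^1$ and $R'F^1$ give $W$ the same degree. By
Lemma \ref{transverse}, $2d_1(W)\ge(c(\la)+c(\nu)-B_1)\dim W$. Finally
$\tau(W)\ge-B_2\dim W$, and the bound follows.
\end{proof}

\begin{corollary}\label{localQ}
If $m\ge2$ and $W\subseteq E_m(M,\kappa)$ is admissible, then
$$2d_1(W)\ge d_0(W)+d_2(W)-\tau(W).$$
\end{corollary}

\begin{proof}
By \eqref{grgood}, the $b$-th graded piece of $F^2$ is
$$\bigoplus_{c(\nu)=b}E_2(M,\nu)\otimes
\Hom(\Delta(\kappa),\nabla(\nu)\otimes V^{\otimes(m-2)}).$$
By naturality, $\theta_1$ and the endomorphisms of the first two factors $V$ act
on this through $E_2(M,\nu)$, and $F^1$ induces the filtration $F^1$ of
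$E_2(M,\nu)$. Choose bases of the second tensor factors, and write $M$ as a direct
sum of modules $\nabla(\la)$. This refines $F^2$ to a filtration, stable under
those operators, with quotients of the form $E_2(\nabla(\la),\nu)$. The graded
pieces of $W$ are admissible. The quantities $d_0$, $d_2$ and $\tau$ are additive
over them, and $d_1(W)$ is at least the sum of their degrees by Lemma
\ref{degen}. Now apply Lemma \ref{two}.
\end{proof}

\subsection{Paths of arbitrary length}

\begin{proposition}\label{paths}
If $m\ge2$ and $W\subseteq E_m(M,\kappa)$ is admissible, then
$$m\,d_1(W)\ge(m-1)d_0(W)+d_m(W)-\binom m2\tau(W).$$
\end{proposition}

\begin{proof}
For $m=2$ this is Corollary \ref{localQ}. Let $m\ge3$. The graded pieces of $W$
for $F^1$ are admissible subspaces
$W_a\subseteq E_{m-1}(\gr_a(M\otimes V),\kappa)$. We have
$$\sum_ad_0(W_a)=d_1(W),\qquad\sum_ad_{m-1}(W_a)=d_m(W),\qquad
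\sum_a\tau(W_a)=\tau(W),$$
where $\tau$ is computed in the last two factors. By Lemma \ref{degen},
$\sum_ad_1(W_a)\le d_2(W)$. So induction gives
$$(m-1)d_2(W)\ge(m-2)d_1(W)+d_m(W)-\binom{m-1}2\tau(W).$$
Add to this $m-1$ times the inequality of Corollary \ref{localQ}.
\end{proof}

\section{Stability of Weyl modules}

\subsection{Tensor powers}
For a module $N$, write $N_{(m)}=N\otimes V^{\otimes m}$, and consider the
functions $\delta_m(N)=D(N_{(m)})/\chi^m$ on $X\otimes\R$.

\begin{lemma}\label{convex}
If $N$ is pure and $m\ge2$, then all coefficients of
$$g_m=\chi^m\big((m-1)\delta_0(N)+\delta_m(N)-m\,\delta_1(N)\big)\in\Z[X]$$
are nonnegative.
\end{lemma}

\begin{proof}
Put $f=\ch N$. By Weyl's formula, $C+(\rho,\rho)$ is the Laplacian conjugated by
the Weyl denominator. So $C$ is a differential operator of order two with
$C1=0$. With $\gamma$ as in \eqref{gamma}, the Leibniz rule gives
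$$(m-1)\chi^mCf+C(f\chi^m)-m\chi^{m-1}C(f\chi)=\binom m2f\chi^{m-2}\gamma .$$
Therefore
\begin{equation}\label{gm}
g_m=m\chi^{m-1}\bd(N_{(1)})-(m-1)\chi^m\bd(N)-\bd(N_{(m)})
+\binom m2f\chi^{m-2}\gamma .
\end{equation}

Embed $N$ in a pure good module $M$ by \eqref{hull}. By \eqref{grgood},
$$\bigoplus_b\gr_bN_{(m)}\subseteq\bigoplus_\kappa\nabla(\kappa)\otimes
E_m(M,\kappa).$$
Choose ordered bases of weight vectors $\xi$ in the $\nabla(\kappa)$. These filter
each weight space of the right side, and the left side has graded pieces
$W_\xi\subseteq E_m(M,\kappa)$. They are admissible, because $N_{(m)}$ is stable
under the twists and under $\End(V^{\otimes m})$. Write $e^\xi$ for the
exponential of the weight of $\xi$. Then
\begin{gather*}
\sum_\xi d_0(W_\xi)e^\xi=\chi^m\bd(N),\qquad
\sum_\xi d_m(W_\xi)e^\xi=\bd(N_{(m)}),\\
\sum_\xi\tau(W_\xi)e^\xi=f\chi^{m-2}\gamma .
\end{gather*}
The filtration $O_a(M\otimes V)\otimes V^{\otimes(m-1)}$ meets $N_{(m)}$ in
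$O_a(N_{(1)})\otimes V^{\otimes(m-1)}$, and it induces $F^1$ on each
$E_m(M,\kappa)$. By Lemma \ref{degen}, coefficientwise,
$$\sum_\xi d_1(W_\xi)e^\xi\le\chi^{m-1}\bd(N_{(1)}).$$
Substitute these into \eqref{gm}, and apply Proposition \ref{paths} to each
$W_\xi$.
\end{proof}

\begin{lemma}\label{limit}
For every module $N$ and every $x$, $\delta_m(N)(x)\to0$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Let $\sigma=(lp^k-1)\rho=l\cdot((p^k-1)\rho)$, with $k$ so large that
$N\otimes\nabla(\sigma)$ is good. The Steinberg module $\nabla_G((p^k-1)\rho)$ is
simple [Ja, II.3.18]. By (Q3), $\nabla(\sigma)$ is simple, hence tilting. By (Q1)
it is a summand of a tensor product of modules $\nabla(\omega_i)$. So
$V^{\otimes h}\cong\nabla(\sigma)\oplus Y$ for some $h$, with $Y$ good.

Write $m=ah+b$ with $0\le b<h$. Using the braiding, we see that $N_{(m)}$ is the
direct sum of a good module and $N'=N\otimes Y^{\otimes a}\otimes V^{\otimes b}$.
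Hence $D(N_{(m)})=D(N')$. The weights of $N'$ have length $O(m)$, so
$|\bd(N')(x)|=O(m^2)\ch N'(x)$.

Let $o_\mu$ be the sum of the exponentials in the Weyl group orbit of $\mu$. Then
$Co_\mu$ is supported in the convex hull of that orbit, and by its definition has
coefficients bounded by a polynomial in $|\mu|$. For $\beta$ in the convex hull,
$e^\beta(x)\le o_\mu(x)$. As $\ch N'$ is a nonnegative combination of orbit sums,
we conclude that $|D(N')(x)|\le P(m)\ch N'(x)$ for a polynomial $P$. Since
$\ch Y(x)<\chi(x)^h$, the ratio $\ch N'(x)/\chi(x)^m$ tends to 0 exponentially.
\end{proof}

\subsection{Positivity of the defect}

\begin{proposition}\label{defectQ}
If a module $N$ is not good, then $D(N)(x)>0$ for every $x\in X\otimes\R$.
\end{proposition}

\begin{proof}
Let $N$ first be pure. Divide the inequality $g_m(x)\ge0$ by $m\chi(x)^m$, and let
$m\to\infty$. By Lemma \ref{limit} we obtain $\delta_1(N)\le\delta_0(N)$
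pointwise. For an arbitrary module $N$, \eqref{subadd} now gives
$$\delta_1(N)\le\sum_a\delta_1(\gr_aN)\le\sum_a\delta_0(\gr_aN)=\delta_0(N).$$
Applying this to the modules $N_{(m)}$, we see that $\delta_m(N)(x)$ decreases
with $m$. Its limit is 0, so $D(N)(x)\ge0$ for all $N$ and $x$.

Suppose that $D(N)(x_0)=0$ for some $x_0$. Then the same holds for each $\gr_aN$,
and it suffices to show that these are good. So let $N$ be pure of degree $a$. By
monotonicity, $\delta_m(N)(x_0)=0$ for all $m$, and hence $g_m(x_0)=0$. The
coefficients of $g_m$ are nonnegative, so $g_m=0$. Thus
$$\delta_m(N)=\delta_0(N)+m\big(\delta_1(N)-\delta_0(N)\big)$$
at every point. By Lemma \ref{limit}, $D(N)=\delta_0(N)$ vanishes identically.
This means that $C\ch N=a\ch N$, so
$\ch N=\sum_{c(\nu)=a}(\dim N_\nu)\chi_\nu$. The embedding \eqref{hull} is then
an isomorphism.
\end{proof}

\subsection{Critical weights}
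The weights $l\cdot\nu$ are the analogues of the critical diagrams of [GW], and
they carry Proposition \ref{defectQ} back to $G$.

\begin{theorem}\label{defectG}
Let $N$ be a $G$-module. If $N$ has a good filtration, then $D(N)=0$. Otherwise
$D(N)(x)>0$ for every $x\in X\otimes\R$. In particular, if $N\ne0$ then
$$\sum_aa\dim\gr_aN\le s(N)\dim N,$$
with equality if and only if $N$ has a good filtration.
\end{theorem}

\begin{proof}
The first statement was noted in \ref{defect}. For the second, since
$D(N)=\sum_aD(\gr_aN)$, we may assume that $N$ is pure of degree $a$ and that its
embedding \eqref{hull} is proper. Apply the exact functor
$N\mapsto\tilde N=St\otimes N^{[1]}$ to this embedding. We have
$c(l\cdot\nu)=l^2c(\nu)+(l^2-1)(\rho,\rho)$. So by (Q3), $\tilde N$ is pure, and the
result is the embedding \eqref{hull} of $\tilde N$. It is proper, so $\tilde N$ is
not good.

If $\ch N=\sum n_\nu\chi_\nu$, then $\ch\tilde N=\sum n_\nu\chi_{l\cdot\nu}$. Hence
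$$D(\tilde N)(x)=\sum_\nu n_\nu\,l^2(c(\nu)-a)\chi_{l\cdot\nu}(x)
=l^2\,(\ch St)(x)\,D(N)(lx),$$
and Proposition \ref{defectQ} gives $D(N)>0$ everywhere.

For the last statement take $x=0$, and use
$(Cf)(0)=\frac{\dim G}r\sum_\mu f_\mu(\mu,\mu)$. By linearity it is enough to know
this for $f=\chi_\nu$, where it is the usual computation of the trace of the
Casimir element in characteristic 0.
\end{proof}

\begin{proof}[Proof of Theorem B]
A nonzero proper submodule $N$ of $\nabla_G(\la)$ is pure of degree $c(\la)$, so
$D(N)=C\ch N-c(\la)\ch N$. It has highest weight $\la$ and smaller dimension than
$\nabla_G(\la)$, so it has no good filtration. Apply Theorem \ref{defectG}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{corB}
\leavevmode
\begin{enumerate}
\item $s(L_G(\la))\ge c(\la)$, with equality if and only if
$L_G(\la)=\nabla_G(\la)$.
\item A semistable $G$-module with character $\chi_\la$ is isomorphic to
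$\nabla_G(\la)$.
\item If $N$ has a good filtration, then $(O_aN)$ is its Harder--Narasimhan
filtration.
\item Suppose that $L_G(\mu)$ is a proper submodule of the Weyl module
$\Delta_G(\la)$, and write $\mu=\sum p^i\mu_i$ with all $\mu_i$ restricted. Then
$\sum_ip^{2i}c(\mu_i)<c(\la)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is contained in Theorem B. A module as in (b) has a nonzero map to
$\nabla_G(\la)$. The image is a quotient of a semistable module, so it has
$s\le c(\la)$. By Theorem B the map is onto, hence bijective. In (c), each nonzero
$\gr_aN$ is a direct sum of stable modules with $s=a$. So the quotients are
semistable with increasing $s$, which is the defining property.

In (d), $L_G(\mu)$ is a proper quotient of $\nabla_G(\la)$, so
$s(L_G(\mu))<c(\la)$. The weights of any $G$-module add up to 0, so $s$ is additive
on tensor products; and a Frobenius twist multiplies it by $p^2$. Steinberg's
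theorem and (a) give $s(L_G(\mu))\ge\sum p^{2i}c(\mu_i)$.
\end{proof}

\section{Examples}

1. Take the symmetric group $S_5$ in characteristic 3, and $\la=(3,2)$, so that
$\ct(\la)=2$. The composition factors of $S^\la$ are $D^{(4,1)}$, with $s=5$, and
the sign module $D^{(3,2)}$, with $s=-10$. Theorem A allows only the first as a
submodule. The second attains the lower bound in Corollary \ref{corA}(a), since
$m(\la)=(5)$.

2. The condition $q\ne-1$ cannot be removed by changing the definition of $s$. In
characteristic 2 the Specht module $S^{(5,1,1)}$ of $S_7$ is decomposable [J], and
so is not stable for any slope.

3. Let $G=SL_3$ and $p=3$, with roots of square length 2. Then $c(\rho)=6$. The
module $L_G(\rho)$ has dimension 7, and $s(L_G(\rho))=48/7$.

4. The inequality of Theorem B does not hold coefficient by coefficient. Let
$G=SL_2$ and $p=2$, with $X=\Z$ and $c(m)=m(m+2)$. The module $N=L_G(6)$ has
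character $\chi_6-\chi_4+\chi_2-\chi_0$. Hence
$$D(N)=24\chi_4-40\chi_2+48\chi_0=24y^2-16y-16,\qquad y=e^{2}+e^{-2}.$$
The weight 2 has coefficient $-16$, but $y\ge2$ at real points, so $D(N)\ge48$
there.

\section{Connection to the Knizhnik--Zamolodchikov equations}

This section explains where the inequalities come from; nothing in it was used
above. Over $\mathbb C$, Specht modules or their duals arise as monodromy
representations of Knizhnik--Zamolodchikov connections on trivial vector bundles
[GGOR]. A submodule extends to a subsheaf, whose degree is at most 0 and is a sum
of traces of residues. This argument is familiar from the Riemann--Hilbert problem
[AB], and it suggested Theorem A. In characteristic $p$ there is no such bundle at
our disposal. Proposition \ref{paths} is a substitute for it, with the degrees
$d_i$ of the path filtrations in place of the traces of the residues.

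Our proof of Lemma \ref{two} needs $l$ to be large. This costs nothing for
algebraic groups, but it leaves open whether Proposition \ref{defectQ} holds for
quantum groups at roots of unity of small order.

\end{document}
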